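\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\conv{conv}
\newcommand{\R}{{\mathbb R}}

\title{A Dehn-Type Obstruction to Flipping and Extending Convex Cubical Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We assign a real number to every oriented convex combinatorial $3$-cube, and show that the sum of these numbers over a hexahedral mesh is preserved by cubical flips. On any domain that has a mesh with convex cells, the sum takes every real value on a family of combinatorially isomorphic meshes. Hence the flip graph of convex hexahedral meshes has a continuum of components, and the geometric analogue of the cubical Pachner theorem is false. The same invariant produces cubical $4$-polytopes that can be cut into topological $4$-cubes without subdividing the boundary, but not into convex ones.
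\end{abstract}

\section{Introduction}

When can one decomposition of a polyhedron into cubes be turned into another by local moves, and when does a decomposition of its boundary extend to the interior? If the cubes may be curved, these are questions of topology. Thurston \cite{T} and Mitchell \cite{Mi} showed that a quadrangulated $2$-sphere extends to a hexahedral mesh of the ball exactly when it has an even number of faces. Eppstein \cite{Ep} bounded the size of such meshes, and Erickson \cite{Er} treated domains of arbitrary genus. The basic local move, the \emph{flip}, exchanges two complementary parts of the boundary of a cube of one dimension higher. Habegger asked which cubulations are related by flips. Funar \cite{F} conjectured, and Adiprasito and Liu \cite{AL} proved, that two PL cubulations of a closed manifold are so related if and only if their dual immersed hypersurfaces are cobordant.

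One would like to have the same theory for cells that are convex polytopes. For simplices, convexity costs nothing: by the theorem of Morelli \cite{Mo} and W{\l}odarczyk \cite{W}, any two geometric triangulations of a polyhedron are related by geometric stellar subdivisions and their inverses. Much less is known for cubes. The convex extension problem was raised in \cite{Ep}. Bern, Eppstein and Erickson \cite{BEE} brought flips into mesh generation, and began the study of the connectivity of the flip graph and of the flips that can be performed with convex cells. Schwartz and Ziegler \cite{SZ} constructed convex cubulations, in every dimension, of polytopes with a suitably mirror-symmetric boundary. To our knowledge, every obstruction found so far, to flipping or to extending, has been topological.

In this paper we show that convexity creates a new obstruction to both. It is a real number $\omega$, computed from the logarithms of the heights of the vertices of each cell over its facets. Like the Dehn invariant, it depends on the shapes of the cells and not only on how they are glued. We prove that every convex hexahedral mesh can be refined inside one cell to meshes $M_t$, $t\in\R$, that are combinatorially isomorphic and have pairwise different invariants. No two of them are connected by flips. Thus the convex flip graph is disconnected for every domain that can be meshed at all, even among meshes of one combinatorial type. We also construct combinatorially equivalent cubical $4$-polytopes $P_{s,t}$ such that $P_{s,t}$ can be cut into convex $4$-cubes, keeping its boundary intact, if and only if $s=t$. So in dimension four no combinatorial or topological criterion can decide the convex extension problem.

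Section 2 fixes terminology. In Section 3 we define $\omega$, prove its invariance, and compute it for a family of frusta. In Section 4 we prove an extension lemma that turns abstractly glued cubes into meshes in space. Section 5 contains the result on flips, Theorem \ref{thm:flips}, and Section 6 the result on $4$-polytopes, Theorem \ref{thm:polytopes}.

\section{Preliminaries}

All polytopes are convex; see \cite{Z} for background. A \emph{$k$-cube} is a polytope combinatorially equivalent to $[0,1]^k$. A \emph{cubulation} of a compact polyhedron is a finite collection of cubes that meet face to face and whose union is that polyhedron. A cubulation of a polytope $P$ is \emph{proper} if every proper face of $P$ is one of its cells. A \emph{mesh} is a cubulation of a nonempty compact polyhedron $\Omega\subset\R^3$ that is the closure of its interior.

Two meshes of $\Omega$ differ by a \emph{flip} if one is obtained from the other by replacing a subcomplex $D$ with a complex $D'$ satisfying the following conditions. The complexes $D$ and $D'$ subdivide the same $3$-ball, they have the same boundary complex, and gluing them abstractly along this boundary gives a complex isomorphic to the boundary of $[0,1]^4$. We do not require that $D\cup D'$ come from a convex $4$-cube. A flip may create and delete vertices, but it does not move the remaining ones.

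A \emph{lifting function} of a subdivision of a polytope is a convex function whose maximal domains of linearity are the maximal cells. Its restriction to a face is a lifting function of the induced subdivision. Subdivisions and lifting functions can be carried along an admissible projective transformation: extend the function homogeneously to the cone over the polytope, and restrict it to the new cross-section. We use the following standard patching lemma; see \cite[Section 3]{SZ}.

\begin{lemma}\label{lem:patch}
Let $\psi$ be a lifting function of a subdivision of a polytope $P$. Let $h$ be a continuous function on $P$ whose restriction to each maximal cell is a lifting function of a subdivision of that cell. Then these subdivisions form a subdivision of $P$, and $N\psi+h$ is a lifting function of it for all large $N$.
\end{lemma}

By a \emph{cell complex} we mean a finite regular CW complex in which every closed cell is identified with a polytope, in such a way that the faces of a cell are cells and the inclusions of faces are affine. A cell complex need not lie in a Euclidean space, and two of its cells may have several faces in common. The \emph{cone} $v*K$ consists of $K$, a new vertex $v$, and a pyramid $v*\sigma$ for each cell $\sigma$ of $K$. A \emph{lifted cubulation} of $K$ consists of a cubulation and a lifting function on each cell, compatible with restriction to faces.

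An \emph{elementary collapse} removes a cell $\sigma$ together with a facet $\tau$ of $\sigma$ that is a proper face of no other cell. A complex is \emph{collapsible} if elementary collapses reduce it to a vertex. A $3$-polytope collapses onto any disc formed by some of its facets. Hence a complex built from one $3$-polytope by repeatedly attaching $3$-polytopes along such discs is collapsible.

\section{The Invariant}

The goal of this section is to define $\omega$ and to show that its sum over the boundary of a $4$-cube is zero.

Let $Q$ be an oriented $3$-cube, and let $F^0,F^1$ be opposite facets of $Q$. For $j=0,1$, choose an affine function $\ell^j$ that vanishes on $F^j$ and is positive on the rest of $Q$. To an edge $e$ joining $p^0\in F^0$ to $p^1\in F^1$ we assign the point
\[
u(e)=\big(\log \ell^0(p^1),\ \log \ell^1(p^0)\big)\in\R^2 .
\]
Let $e_1,e_2,e_3,e_4$ be the four such edges, in the cyclic order given by the boundary orientation of $F^1$, and write $u_i=u(e_i)$. The closed polygon $u_1u_2u_3u_4$ has signed area
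\begin{equation}\label{eq:area}
A(F^0,F^1)=\frac12\sum_{i \bmod 4}\det(u_i,u_{i+1})=\frac12\det(u_3-u_1,\,u_4-u_2).
\end{equation}
Rescaling $\ell^0$ or $\ell^1$ translates the polygon. Exchanging $F^0$ and $F^1$ swaps the two coordinates and reverses the cyclic order. So $A$ depends only on the unordered pair $\{F^0,F^1\}$. We define $\omega(Q)$ to be the sum of $A$ over the three pairs of opposite facets.

The number $\omega(Q)$ is invariant under orientation-preserving affine isomorphisms, and it changes sign with the orientation. In particular,
\begin{equation}\label{eq:prism}
\omega(s\times[0,1])=0\quad\text{for every convex quadrilateral } s,
\end{equation}
because such a prism has an orientation-reversing affine symmetry. For a collection $M$ of oriented $3$-cubes we let $\omega(M)=\sum_{Q\in M}\omega(Q)$. The cells of a mesh are always oriented by $\R^3$.

The next proof rests on the fact that ratios of heights are consistent across adjacent cubes. In the theory of discrete conjugate nets this is the existence of Lam\'e coefficients; see \cite[Chapter 2]{BS}.

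\begin{lemma}\label{lem:cocycle}
Let $C$ be a cell complex that is combinatorially isomorphic to the boundary of $[0,1]^4$, with its eight $3$-cubes coherently oriented. Then $\omega(C)=0$.
\end{lemma}

\begin{proof}
Fix one of the four coordinate directions and write $[0,1]^4=T\times[0,1]$ accordingly, where $T=[0,1]^3$. A vertex $p$ of $T$ gives an edge $e_p$ of $C$, with a tail at level $0$ and a head at level $1$. An edge of $T$ gives a quadrilateral of $C$. A facet $G$ of $T$ gives a $3$-cube $Q_G$ of $C$, with a pair of opposite facets $F^0_G,F^1_G$ at levels $0$ and $1$. It suffices to show that $\sum_G A(F^0_G,F^1_G)=0$, since $\omega(C)$ is the sum of these expressions over the four directions.

Let $pp'$ be an edge of $G$, and let $q$ be the corresponding quadrilateral. The functions $\ell^0$ and $\ell^1$ of $Q_G$ restrict to affine functions on $q$ that vanish, respectively, on the side joining the two tails and on the side joining the two heads. This determines the restrictions up to positive factors. Hence the vector
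\[
\delta(p,p')=u(e_{p'})-u(e_p)
\]
depends only on $q$, and not on the cube $Q_G$ in which it is computed.

By construction, $\delta$ sums to zero around each facet of $T$. As $\partial T$ is simply connected, there is a map $U$ from the vertices of $T$ to $\R^2$ with $\delta(p,p')=U(p')-U(p)$ for all edges. On each facet $G$, the points $u(e_p)$ are a translate of the points $U(p)$. By \eqref{eq:area},
\[
A(F^0_G,F^1_G)=\frac12\sum_{(p,p')}\det\big(U(p),U(p')\big),
\]
where $(p,p')$ runs over the oriented edges of $G$. The orientation of $G$ here is the boundary orientation of $F^1_G$ in $Q_G$. Since the cubes $Q_G$ are coherently oriented, so are the facets $G$. Every edge of $T$ therefore occurs once in each direction, and the terms cancel.
\end{proof}

\begin{lemma}\label{lem:invariance}
\begin{enumerate}
\item If two meshes $M$ and $M'$ differ by a flip, then $\omega(M)=\omega(M')$.
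\item Given a cubulation of an oriented $4$-polytope $P$, the sum of $\omega$ over its $3$-cubes in $\partial P$, taken with the boundary orientation, is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, glue $D$ to $D'$ and reverse the orientation of $D'$. This gives a complex as in Lemma \ref{lem:cocycle}, so $\omega(D)=\omega(D')$. For part 2, apply Lemma \ref{lem:cocycle} to the boundary of each $4$-cube and add the results. Each interior $3$-cube occurs twice, with opposite orientations.
\end{proof}

We now describe the cubes that make $\omega$ nontrivial. Let $v_1v_2v_3v_4$ be a labeled convex quadrilateral. Its diagonals meet at a point
\begin{equation}\label{eq:relation}
a_1v_1+a_3v_3=a_2v_2+a_4v_4,\qquad a_1+a_3=a_2+a_4=1,\qquad a_i>0.
\end{equation}
We call $(x,y)=\big(\log(a_1/a_3),\log(a_2/a_4)\big)$ the \emph{shape} of the quadrilateral. Every point of $\R^2$ is a shape. Two labeled quadrilaterals have the same shape exactly when a label-preserving affine map takes one to the other. Two adjacent facets of a $3$-cube form a \emph{mirror pair} if there is an affine isomorphism between them that fixes their common edge pointwise.

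\begin{lemma}\label{lem:frustum}
Let $(x,y),(x',y')\in\R^2$ with $y=y'$ or $x=x'$. There is an oriented $3$-cube $C$ with bottom $v_1v_2v_3v_4$ of shape $(x,y)$, top $v_1'v_2'v_3'v_4'$ of shape $(x',y')$, and edges $v_iv_i'$, that has the following properties.
\begin{enumerate}
\item The order $v_1',v_2',v_3',v_4'$ is the boundary orientation of the top.
\item The four side facets form two mirror pairs. Their common edges are $v_1v_1'$ and $v_3v_3'$ if $y=y'$, and $v_2v_2'$ and $v_4v_4'$ if $x=x'$.
\item $\omega(C)=\frac12(xy'-x'y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place a quadrilateral of shape $(x,y)$ in the plane $z=1$ of $\R^3$, counterclockwise as seen from above. Then \eqref{eq:relation} is, up to scale, the only linear relation among the vectors $v_i$. Choose $\mu_1,\dots,\mu_4\in(0,1)$ with
\[
\frac{\mu_1}{\mu_3}=e^{x'-x},\qquad \frac{\mu_2}{\mu_4}=e^{y'-y},\qquad a_1\mu_1+a_3\mu_3=a_2\mu_2+a_4\mu_4 .
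\]
There is a linear function $m$ with $m(v_i)=\mu_i$. Let $C$ be the part of the cone spanned by the $v_i$ on which $z\geq1$ and $m\leq1$. Since $0<\mu_i<1$, this is a $3$-cube with top vertices $v_i'=v_i/\mu_i$, and part 1 holds. The linear relation among the $v_i'$ has coefficients $a_i\mu_i$, so the top has shape $(x',y')$.

Suppose that $y=y'$, so that $\mu_2=\mu_4$. The linear map of planes with $v_1\mapsto v_1$ and $v_2\mapsto v_4$ takes $v_1v_2v_2'v_1'$ to $v_1v_4v_4'v_1'$ and fixes $v_1v_1'$. The same holds with $v_3$ in place of $v_1$. The case $x=x'$ is symmetric. This proves part 2.

For the pair formed by the bottom and the top, take $\ell^0=z-1$ and $\ell^1=1-m$. Then $u(v_iv_i')$ depends only on $\mu_i$. As $\mu_2=\mu_4$ or $\mu_1=\mu_3$, the area \eqref{eq:area} is zero.

Next let $F^0=v_1v_2v_2'v_1'$ and $F^1=v_3v_4v_4'v_3'$. The functions $\ell^0$ and $\ell^1$ are linear. By \eqref{eq:relation}, we may normalize them so that $\ell^0(v_i)=1/a_i$ for $i=3,4$ and $\ell^1(v_i)=1/a_i$ for $i=1,2$. Put $b_i=-\log a_i$ and $b_i'=-\log(a_i\mu_i)$. The boundary orientation of $F^1$ is $v_3,v_4,v_4',v_3'$, so the polygon is
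\[
(b_3,b_2),\quad (b_4,b_1),\quad (b_4',b_1'),\quad (b_3',b_2').
\]
Twice its area is $(b_4'-b_3)(b_2'-b_1)-(b_1'-b_2)(b_3'-b_4)$. Shifting all indices by one, twice the area for the remaining pair of facets is $(b_1'-b_4)(b_3'-b_2)-(b_2'-b_3)(b_4'-b_1)$. Adding the two expressions gives
\[
2\omega(C)=(b_1-b_3)(b_2'-b_4')-(b_1'-b_3')(b_2-b_4)=xy'-x'y. \qedhere
\]
\end{proof}

\section{Extending Cubulations}

In the next section we will glue the frusta of Lemma \ref{lem:frustum} into an abstract ball. Here we develop the tool that converts such a ball into a mesh. The first lemma says that a polytope can always be cubulated if one facet is left free. The ring of cells in its proof is adapted from the generalized regular Hexhoop of Schwartz and Ziegler \cite[Section 6]{SZ}, which applies to mirror-symmetric boundaries.

\begin{lemma}\label{lem:extension}
Let $P$ be a polytope of dimension $n\geq2$, let $F$ be a facet of $P$, and let $\Gamma$ be the complex of all proper faces of $P$ other than $F$. Every lifted cubulation of $\Gamma$ extends to a lifted cubulation of $P$. The extension can be chosen so that its combinatorial type depends only on that of the given cubulation of $\Gamma$.
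\end{lemma}

\begin{proof}
Let $w$ be the given function on $\Gamma$. Apply a projective transformation that sends a point just beyond $F$ to infinity. We may then assume that
\[
P=\{(x,z): x\in F,\ 0\leq z\leq\phi(x)\}\subset\R^{n-1}\times\R,
\]
where $\phi$ is concave, vanishes on $\partial F$, and has graph $\Gamma$. We may also assume that $o=(0,1)$ is an interior point of $P$. Let $\rho$ be the homothety with center $o$ and ratio $\frac12$. Write points of $F$ as $x=ry$, where $y\in\partial F$ and $0\leq r\leq1$. Then $P$ is the union of three regions with disjoint interiors:
\begin{align*}
P_1&=\{o+\lambda(p-o): p\in\Gamma,\ \tfrac12\leq\lambda\leq1\},\\
P_2&=\{(x,z): x\in\tfrac12F,\ 0\leq z\leq\tfrac12+\tfrac12\phi(2x)\},\\
P_3&=\{(ry,z): y\in\partial F,\ (r,z)\in T\},
\end{align*}
where $T$ is the triangle $\{r\geq\frac12,\ z\geq0,\ r+z\leq1\}$.

We first cubulate $T$. Identify it affinely with $\{(\xi,\eta):\eta\geq0,\ |\xi|+\eta\leq4\}$ so that the side $z=0$ becomes $\eta=0$, and let
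\[
g=\max\{2(|\xi|+\eta-4),\ |\xi|-\eta-4,\ -5\}.
\]
The first two terms cut $T$ into four triangles around the point $(0,\frac43)$, and the constant term truncates them at that point. So $g$ is a lifting function of a subdivision of $T$ into five quadrilaterals. The two sides of $T$ other than $z=0$ are not subdivided, and $g$ vanishes on them.

For each cell $c$ of the cubulation of $\Gamma$, take the frustum $\conv(c\cup\rho c)$ in $P_1$ and the vertical prism below $\rho c$ in $P_2$. For each cell $c$ in $\partial F$ and each cell $q$ of the subdivision of $T$, take the set $\{(ry,z):y\in c,\ (r,z)\in q\}$ in $P_3$. This set is a polytope combinatorially equivalent to $c\times q$, because $r$ is a linear function on the cone over $c$. All these cells are cubes. They meet face to face, since two sides of $T$ are undivided. Thus they form a cubulation of $P$ that extends the given one, and its combinatorial type is determined by the given one.

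It remains to find a lifting function. Consider the coarse subdivision of $P$ whose maximal cells are the frusta and prisms over the facets $G\neq F$ of $P$, and the parts of $P_3$ over the facets of $F$. For a small $\varepsilon>0$ define
\[
\psi=\begin{cases}
\lambda-1 & \text{on } P_1,\\
-\frac12+\varepsilon\big(z-\frac12-\frac12\phi(2x)\big) & \text{on } P_2,\\
r-1+\varepsilon(r+z-1) & \text{on } P_3.
\end{cases}
\]
The formulas agree on the overlaps, and $\psi$ vanishes on $\Gamma$. Within each region, $\psi$ is affine on the coarse cells and strictly convex across the walls between them. On crossing upward from $P_2$ or $P_3$ into $P_1$, the derivative in $z$ jumps from $\varepsilon$ to a positive number independent of $\varepsilon$. On crossing outward from $P_2$ into $P_3$, the derivative in $r$ jumps from $O(\varepsilon)$ to $1+\varepsilon$. So for small $\varepsilon$, the function $\psi$ is a lifting function of the coarse subdivision.

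Finally, define $h$ as follows. At $o+\lambda(p-o)\in P_1$ its value is $\lambda w(p)$. At the points of $P_2$ below $\rho(p)$ its value is $\frac12w(p)$. At $(ry,z)\in P_3$ its value is $r\,w(y)+g(r,z)$. This function is continuous and equals $w$ on $\Gamma$. On each coarse cell it is a lifting function of the cubulation of that cell. By Lemma \ref{lem:patch}, $N\psi+h$ is the required lifting function for large $N$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $K$ be a collapsible cell complex. Every lifted cubulation of $K$ extends to a lifted cubulation of $v*K$. The combinatorial type of the extension depends only on that of the given cubulation and on the chosen sequence of collapses.
\end{lemma}

\begin{proof}
Reversing the collapses, build $K$ from a vertex $p$ by adding pairs $(\sigma,\tau)$, where $\tau$ is a facet of $\sigma$ and all other proper faces of $\sigma$ are already present. Leave the edge $vp$ undivided and extend the function affinely over it. When the pair $(\sigma,\tau)$ is added, every proper face of the pyramid $v*\sigma$ other than the facet $v*\tau$ has already been treated. Apply Lemma \ref{lem:extension} with $P=v*\sigma$ and $F=v*\tau$.
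\end{proof}

\section{The Three-Dimensional Case}

The main goal of this section is Theorem \ref{thm:flips}. By Lemma \ref{lem:frustum}, a stack of frusta whose shapes travel around a rectangle has $\omega$ equal to the signed area of that rectangle. We first hide the side facets of such a stack behind prisms, which do not contribute to $\omega$.

\begin{lemma}\label{lem:ball}
Let $Q$ be an oriented $3$-cube. For every $t\in\R$ there is a collapsible cell complex $B_t$, homeomorphic to an oriented $3$-ball and made of cubes, with the following properties.
\begin{enumerate}
\item There is an orientation-preserving isomorphism $\partial B_t\to\partial Q$ that is affine on each cell.
\item $\omega(B_t)=\omega(Q)+t$.
\item The combinatorial type of $B_t$, together with the isomorphism in part 1, does not depend on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $Q$ and attach $3$-cubes one at a time, each along a disc formed by some of its facets and lying in the current boundary. The result is therefore a collapsible ball, and the orientation of $Q$ extends to it. Write $I=[0,1]$. We use freely that every combinatorial isomorphism between parallelograms is induced by an affine map.

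\emph{Step 1.} Label a facet $q$ of $Q$ according to its boundary orientation, and let $(x,y)$ be its shape. On $q$, stack the four cubes given by Lemma \ref{lem:frustum} for the four steps of the path
\[
(x,y)\to(x+t,y)\to(x+t,y+1)\to(x,y+1)\to(x,y),
\]
gluing by label-preserving affine maps. We use the case $y=y'$ for the first and third steps and the case $x=x'$ for the other two, also when $t=0$. The orientations are coherent by part 1 of that lemma. By part 3 and the shoelace formula, the four cubes contribute the signed area of the rectangle, namely $t$. The top of the stack is a copy of $q$, and its sixteen side facets form eight mirror pairs.

\emph{Step 2.} Let $s,s'$ be one of these pairs, with common edge $e$ and affine isomorphism $\theta:s'\to s$ fixing $e$. Let $\gamma$ and $\gamma'$ be the unions of the other three edges of $s$ and of $s'$. We attach four prisms.

Attach $E=s\times I$ along $s\times\{0\}=s$. Then attach $E'=s'\times I$ along three facets: identify $s'\times\{0\}$ with $s'$, and identify $(e\times I)\cup(s'\times\{1\})$ with $(e\times I)\cup(s\times\{1\})\subset E$ by the map $\theta\times\mathrm{id}$. In the boundary, $s\cup s'$ has now been replaced by the six parallelograms in $\gamma\times I$ and $\gamma'\times I$.

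Let $\bar E$ and $\bar E'$ be unit cubes, labeled as combinatorial copies of $E$ and $E'$. Attach $\bar E$ to $E$ along the three facets in $\gamma\times I$. Then attach $\bar E'$ along five facets: glue it to $E'$ along $\gamma'\times I$, and glue it to $\bar E$ along the two facets corresponding to those by which $E'$ is glued to $E$. The net effect on the boundary is to replace $s$ and $s'$ by two adjacent unit squares with the same outer hexagon.

Do this for all eight pairs. The boundary is now isomorphic, affinely on each cell, to the boundary of $Q$ with four copies of the prism $q\times I$ stacked on $q$.

\emph{Step 3.} Attach a prism $q\times I$ along five facets, namely to the top of the stack and the four adjacent parallelograms. In the boundary, this shortens the stack by one. After four such attachments the boundary is that of $Q$, and we call the result $B_t$.

All cubes attached in Steps 2 and 3 are prisms, so part 2 follows from \eqref{eq:prism}. The gluing pattern never depended on $t$, which gives part 3.
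\end{proof}

\begin{lemma}\label{lem:mesh}
Let $Q\subset\R^3$ be a $3$-cube. For every $t\in\R$ there is a proper cubulation $Q_t$ of $Q$ with $\omega(Q_t)=\omega(Q)+t$ that has a lifting function vanishing on $\partial Q$. Any two of the $Q_t$ are combinatorially isomorphic by an isomorphism that is the identity on $\partial Q$.
\end{lemma}

\begin{proof}
The complex $B_t$, with its cells left undivided and with the zero function, carries a lifted cubulation. Extend it to $v*B_t$ by Lemma \ref{lem:cone}, using the same sequence of collapses for all $t$.

For an oriented quadrilateral $q$ of $B_t$, orient the pyramid $v*q$ so that its base has the given orientation as boundary orientation. Let $\omega(v*q)$ be the sum of $\omega$ over the cubulation of this pyramid. Let $C$ be a $3$-cube of $B_t$. Part 2 of Lemma \ref{lem:invariance}, applied to the $4$-polytope $v*C$, gives
\[
\omega(C)=\sum_{q\subset\partial C}\omega(v*q),
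\]
where each facet $q$ carries its boundary orientation. Now sum over $C$. Each interior quadrilateral of $B_t$ occurs twice with opposite orientations, so
\begin{equation}\label{eq:cone}
\omega(Q)+t=\omega(B_t)=\sum_{q\subset\partial B_t}\omega(v*q).
\end{equation}

Send $v$ to an interior point of $Q$. By part 1 of Lemma \ref{lem:ball}, this identifies the six pyramids in \eqref{eq:cone}, affinely and preserving orientation, with six pyramids that subdivide $Q$. Their cubulations agree on common faces and leave the bases undivided. They therefore form a proper cubulation $Q_t$ of $Q$, and $\omega(Q_t)=\omega(Q)+t$ by \eqref{eq:cone}.

The subdivision of $Q$ into the six pyramids has a lifting function vanishing on $\partial Q$. The function supplied by Lemma \ref{lem:cone} also vanishes there, so Lemma \ref{lem:patch} gives the required lifting function of $Q_t$. The last assertion follows from part 3 of Lemma \ref{lem:ball} and from Lemma \ref{lem:cone}.
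\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:flips}
Let $M$ be a mesh of a polyhedron $\Omega\subset\R^3$. There are meshes $M_t$ of $\Omega$, $t\in\R$, with the following properties.
\begin{enumerate}
\item Each $M_t$ agrees with $M$ outside the interior of one fixed cell. In particular, all of them have the same boundary mesh as $M$.
\item Any two of the $M_t$ are combinatorially isomorphic by an isomorphism that is the identity on $\partial\Omega$.
\item If $s\neq t$, then no sequence of flips leads from $M_s$ to $M_t$. If $t\neq0$, then no sequence of flips leads from $M$ to $M_t$.
\end{enumerate}
Thus the flip graph on the meshes of $\Omega$ with the boundary mesh of $M$ has a continuum of connected components.
\end{theorem}

\begin{proof}
Replace one $3$-cube $Q$ of $M$ by the cubulation $Q_t$ of Lemma \ref{lem:mesh}. Since $Q_t$ is proper, the result is a mesh $M_t$, and parts 1 and 2 hold. We have $\omega(M_t)=\omega(M)+t$, so part 3 follows from part 1 of Lemma \ref{lem:invariance}.
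\end{proof}

\section{The Four-Dimensional Case}

In this section we turn to the extension problem. A $4$-polytope is \emph{cubical} if all its facets are $3$-cubes. A \emph{topological cubulation} of such a polytope $P$ is a cubical complex that is homeomorphic to a $4$-ball and whose boundary is combinatorially isomorphic to $\partial P$.

Apply Lemma \ref{lem:mesh} to $Q=[0,1]^3$, and let $f_t$ be the resulting lifting function of $Q_t$. Here $\omega(Q_t)=t$ by \eqref{eq:prism}. The function $f_t$ is convex, zero on $\partial Q$, and negative in the interior of $Q$. For $s,t\in\R$ define
\[
P_{s,t}=\{(p,z)\in Q\times\R:\ f_s(p)\leq z\leq -f_t(p)\}.
\]

\begin{theorem}\label{thm:polytopes}
The $P_{s,t}$ are combinatorially equivalent cubical $4$-polytopes, and each of them has a topological cubulation. The polytope $P_{s,t}$ has a proper cubulation by convex $4$-cubes if and only if $s=t$.
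\end{theorem}

\begin{proof}
The set $P_{s,t}$ is a convex polytope. Its lower facets project affinely onto the $3$-cubes of $Q_s$, and its upper facets onto those of $Q_t$. It has no other facets, since both functions vanish on $\partial Q$. So $P_{s,t}$ is cubical, and its boundary complex is obtained by gluing $Q_s$ to $Q_t$ along $\partial Q$. By Lemma \ref{lem:mesh}, its combinatorial type does not depend on $s$ or $t$.

Give $\partial P_{s,t}$ the boundary orientation. The projection to $Q$ preserves orientation on one of the two halves and reverses it on the other. Therefore
\[
\omega(\partial P_{s,t})=\pm\big(\omega(Q_t)-\omega(Q_s)\big)=\pm(t-s).
\]
By part 2 of Lemma \ref{lem:invariance}, $P_{s,t}$ has no proper cubulation if $s\neq t$.

Now let $s=t$, and consider the lower half $P=P_{t,t}\cap\{z\leq0\}$ with its facet $F=Q\times\{0\}$. All other proper faces of $P$ are cubes, so they form a lifted cubulation with the zero function. By Lemma \ref{lem:extension}, this extends to a cubulation of $P$. Together with its mirror image in the hyperplane $z=0$, it gives a proper cubulation of $P_{t,t}$. By combinatorial equivalence, this is a topological cubulation of every $P_{s,t}$.
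\end{proof}

\begin{remark}
The number $\omega(\partial P)$ depends continuously on the vertices of a cubical $4$-polytope $P$ of fixed combinatorial type. Hence, for $s\neq t$, no realization sufficiently close to $P_{s,t}$ has a proper cubulation either. For the same reason, $\omega$ can change when the vertices of a mesh are moved. Theorem \ref{thm:flips} concerns flips alone, in parallel with the theorem of Morelli and W{\l}odarczyk. We do not know whether flips combined with continuous motions of the vertices have any invariant beyond the topological ones. Our results make no claim about the extension problem for $3$-polytopes.
\end{remark}

\end{document}
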